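# Nonmagnetic sites in the fermionic random transverse-field Ising chain: exact asymptotics at small chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the random transverse-field Ising chain on the fermionic space is analyzed without renormalization-group (RG) approximations. Let the distributions of fields and bonds behave near zero as $x^a$ and $x^b$. The density of nonmagnetic sites is shown to be $W\simeq K\mu^{a+b}\,2\delta/(1-\mu^{2\delta})$ in both phases and throughout the critical crossover, with an exact expression for $K$. The inverse correlation length is asymptotic to $W$ in the ordered phase and at criticality. In the disordered phase it is shifted by $K_*\mu^{a+b}/\ln(1/\mu)$, which is much smaller than $W$. These laws replace the RG predictions in all three regimes.

## I. Introduction

The random transverse-field Ising chain is the basic example of a quantum phase transition governed by strong disorder. Its critical behavior was found by Fisher with a real-space RG [1]. Exact results for surface properties follow from free fermions and a mapping to random walks [2–4].

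Chudnovskiy [5] extended the chain to the fermionic space. A chemical potential $\mu$ then creates doubly occupied, nonmagnetic sites, which we call vacancies. Following one site through Fisher's RG, he obtained a vacancy density
$$W\propto\mu^a\Big[\frac{2\delta}{1-\mu^{2\delta}}\Big]^2 .$$
He also argued that $W$ adds to the inverse correlation length, and that the bonds enter only through universal scaling distributions. We know of no later treatment of this problem.

That energy balance contains only the renormalized couplings. It omits the energy gained in the earlier decimations, which is also lost when a site becomes nonmagnetic. In this paper the balance is evaluated exactly, and the interaction between vacancies is controlled. The original bond distribution turns out to change the power of $\mu$. The universal factor appears to the first power, and the additivity of inverse correlation lengths fails in the disordered phase.

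Several tools are borrowed. Besides free fermions [6] and Kesten variables [4,7], we use resistance estimates of the kind known for Krein strings [8]. Lemma 2 is a random-walk version of Lehoczky's drawdown formula for diffusions [9].

## II. General consideration

### A. Model and results

The Hamiltonian is
$$H=-\sum_i\big(J_iS^z_iS^z_{i+1}+h_iS^x_i+\mu n_i\big),\qquad \mu>0. \tag{1}$$
The $S^\nu_i$ are Pauli matrices on singly occupied sites and vanish on the others. All couplings are positive and independent. The fields share one probability density and the bonds another. We assume that $J\le1$, that all moments of $h$ are finite, and that
$$P(h\le x)\sim A_hx^a,\qquad P(J\le x)\sim A_Jx^b\qquad(x\to0) \tag{2}$$
with $a,b>0$. The rectangular and exponential field distributions of Ref. [5] both have $a=1$.

Put $X=\ln(h/J)$. The law is critical, $\delta=0$, if $EX=0$. Otherwise $\delta$ is the nonzero root of
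$$E\,e^{-2\delta X}=1 .$$
The root exists, and $-b<2\delta<a$, because $Ee^{-tX}$ is convex and diverges at both ends of $(-b,a)$. Near criticality $\delta\simeq EX/\mathrm{Var}X$, as in Ref. [1]. Define
$$\Gamma=\ln\frac1\mu,\qquad \kappa=\max(0,-2\delta),\qquad \Phi=\frac{2\delta}{1-\mu^{2\delta}},$$
with $\Phi=1/\Gamma$ at $\delta=0$. Let $P_t$ be the law obtained by reweighting each pair $(h,J)$ by $e^{-tX}$. It satisfies (2) with exponents $a-t$ and $b+t$.

We let $\mu\to0$ in either of two ways:

- The law is fixed.
- In the *critical limit*, one starts from a critical law, multiplies the fields by $\lambda$ and reweights by $e^{-tX}$. Here $\lambda\to1$ and $t\to0$ at arbitrary rates relative to $\mu$.

Constants $C,c$ are uniform along these limits.

Let $W$ be the disorder-averaged fraction of vacancies in a ground state of a long open chain. Let $C(x)$ be the average of $\langle S^z_0S^z_x\rangle$. The results hold for any limit point of these quantities as the chain length grows. The symbol $\xi^{-1}$ stands for either the upper or the lower limit of $-x^{-1}\ln C(x)$.

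**Theorem 1.** In both limits,
$$W=(1+o(1))\,K\mu^{a+b}\,\Phi . \tag{3}$$
The constant $K\in(0,\infty)$ is given by Eq. (20). In the critical limit it equals its value $K_c$ at the limiting law.

**Theorem 2.** (i) If $\delta\le0$, then $\xi^{-1}=(1+o(1))W$.

(ii) If $\delta>0$, let $t_*\in(0,2\delta)$ minimize $Ee^{-tX}$, and let $e^{-I}$ be the minimum. Suppose $t_*\le1$, which always holds near criticality and holds in the whole phase if $a\le1$. Then
$$\xi^{-1}=I+(1+o(1))\,K_*\,\frac{\mu^{a+b}}{\Gamma}, \tag{4}$$
where $K_*$ is the constant of Theorem 1 for the critical law $P_{t_*}$.

### B. Energy of a vacancy

The occupations are conserved, and empty sites do not occur in a ground state. The vacancies cut the chain into magnetic fragments.

For a fragment, let $B$ be the bidiagonal matrix with $B_{kk}=h_k$ and $B_{k,k+1}=-J_k$. Put $|B|=(B^TB)^{1/2}$. The ground-state energy is [6]
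$$-\mathrm{Tr}|B|=-\frac1\pi\int_0^\infty\ln\det\big(1+B^TB/\omega^2\big)\,d\omega .$$
Consider the path whose consecutive edges have weights $h_1^2/\omega^2,J_1^2/\omega^2,h_2^2/\omega^2,\dots$. The determinant is the sum, over all sets of pairwise disjoint edges, of the product of their weights.

A vacancy at $i$ deletes the three edges $J_{i-1},h_i,J_i$. Sorting the sum by which of these are used gives its magnetic energy cost:
$$\Delta_i=\frac1\pi\int_0^\infty\ln\Big[(1+J_{i-1}^2f_L)(1+J_i^2f_R)+\frac{h_i^2}{\omega^2}\Big]d\omega . \tag{5}$$
Here $f_R=[(\omega^2+B^TB)^{-1}]_{11}$ for the fragment to the right of $i$, and $f_R=0$ if that fragment is empty. The function $f_L$ is its mirror image.

In a ground state, $\Delta_i\le\mu$ at vacancies and $\Delta_i\ge\mu$ at magnetic sites. By (5), $\Delta_i\ge h_i$. Also, $\Delta_i$ is at least each of the two one-sided costs
$$d(f)=\frac1\pi\int_0^\infty\ln(1+J^2f)\,d\omega,$$
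where $J$ is the bond joining $i$ to the fragment.

### C. Electrical network

Number the sites on one side by $1,2,\dots$, and put
$$V_n=\sum_{k\le n}X_k,\qquad m_n=e^{2V_{n-1}},\qquad r_n=\frac{e^{-2V_{n-1}}}{h_n^2}\ge e^{-2V_n}.$$
Let $M_n=\sum_{k\le n}m_k$ and $R_n=\sum_{k\le n}r_k$. The substitution $\varphi_k=\sqrt{m_k}\,u_k$ turns the quadratic form of $\omega^2+B^TB$, for a fragment of length $\ell$, into
$$\sum_{k\le\ell}\big[(u_k-u_{k+1})^2/r_k+\omega^2m_ku_k^2\big],\qquad u_{\ell+1}=0 .$$
Hence $f=f^{(\ell)}$ is the resistance from node 1 to ground in a ladder with series resistances $r_k$ and shunt conductances $\omega^2m_k$. In particular $f^{(\ell)}\le R_\ell$, and $f^{(\ell)}$ increases with $\ell$.

A trial potential that is harmonic between nodes 1 and $n+1$, and zero beyond, gives
$$f^{(\ell)}\ge(\omega^2M_n+1/R_n)^{-1},\qquad n\le\ell. \tag{6}$$
Integrating, and writing $J=v\sqrt\mu$, we find that $d(f^{(\ell)})\le\mu$ implies
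$$v^2\le\mu M_n+2\sqrt{M_n/R_n}\qquad\text{for all }n\le\ell. \tag{7}$$

Set $L=\lceil\Gamma^4\rceil$ and $f^-=f^{(L)}$. Let $f^+$ be the resistance of the same network with $r_L$ cut. Then $f^-\le f^{(\ell)}\le f^+$ for every $\ell\ge L$. Write $\Delta_i^\pm$ for (5) evaluated with $f^\pm$ on both sides. These variables depend only on couplings within distance $L$ of $i$.

## III. Probability of a nonmagnetic site

The mechanism can be read from (7). The adjacent bond must be of order $\sqrt\mu$ or smaller. Moreover, $V$ must stay above minus its running maximum until it reaches a height of about $\Gamma/2$. We show that these requirements have probability of order
$$w=\mu^{b/2}\Phi^{1/2}$$
on each side of the vacancy.

### A. Random-walk estimates

Let $Q=P_{-\kappa}$, $\vartheta=2|\delta|$ and $s(z)=(1-e^{-\vartheta z})/\vartheta$, with $s(z)=z$ at $\vartheta=0$. Under $Q$ the walk $V$ has nonnegative drift and $s(V_n)$ is a martingale. Also
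$$w=\mu^{(b+\kappa)/2}s(\Gamma)^{-1/2},\qquad s(\Gamma)\le\Gamma.$$

By (2), $P(X>z)\asymp e^{-bz}$ and $P(X<-z)\asymp e^{-az}$ for $z\geq 0$. Under $Q$ the rates are $b-\kappa$ and $a+\kappa$. Therefore overshoots of a level have exponential tails, uniformly in the past of the walk. By the central limit theorem, the exit time from an interval of length $z\ge1$ exceeds $n$ with probability at most $Ce^{-cn/z^2}$.

**Lemma 1.** Let $G(z)=P(M_\infty\ge z^2)$. Then $G(z)\le Cz^{-\kappa}$ for all $z>0$, and $z^\kappa G(z)\to c_K\in(0,\infty)$ as $z\to\infty$. One has $c_K=1$ for $\delta\ge0$ and in the critical limit.

*Proof.* For $\delta\ge0$, $M_\infty=\infty$ almost surely.

For fixed $\delta<0$ we use the Kesten–Goldie theorem [7]. It states that if the $\zeta_i>0$ are i.i.d., $\ln\zeta$ is nonarithmetic, $E\zeta^\gamma=1$ and $E\zeta^\gamma\ln^+\zeta<\infty$, then $1+\zeta_1+\zeta_1\zeta_2+\cdots$ has tail asymptotic to a positive multiple of $x^{-\gamma}$. Take $\zeta=e^{2X}$ and $\gamma=\kappa/2$.

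It remains to treat $\kappa\to0$. Let $\tau$ be the first passage of $V$ above $z'\ge0$. Then $P(\tau<\infty)=E_Qe^{-\kappa V_\tau}$ lies between $e^{-\kappa(z'+C)}$ and $e^{-\kappa z'}$. Taking $z'=\ln z$ gives $G(z)\ge(1-o(1))z^{-\kappa}$.

Now fix $0<\gamma<\min(b,2)$, so that $Ee^{\gamma X}\ge1+c$. Optional stopping gives
$$c\,E\sum_{n<\tau}e^{\gamma V_n}\le E[e^{\gamma V_\tau};\tau<\infty]\le Ce^{(\gamma-\kappa)z'} .$$
Since $M_\infty^{\gamma/2}\le\sum_{n\geq0} e^{\gamma V_n}$, we obtain $G(z)\le e^{-\kappa z'}+Cz^{-\gamma}e^{(\gamma-\kappa)z'}$. This is trivially true for $z'<0$ as well. Choose $z'=\ln z-\kappa^{-1/2}$. ∎

Let $T_0=0$, and let $T_j$ be the first $n>T_{j-1}$ with $V_n>V_{T_{j-1}}+1$. Put $H_j=V_{T_j}\geq j$, and define $Z_j$ by
$$\rho_j:=\sum_{T_{j-1}<n\le T_j}r_n=e^{2Z_j-2H_{j-1}} .$$
Under $Q$ the pairs $(H_j-H_{j-1},Z_j)$ are i.i.d. copies of a pair $(\eta,Z)$.

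Let $y=\Gamma/2-\Gamma^{2/3}$, and let $N$ be the first $j$ with $H_j>y$. Define the survival events
$$\mathcal S_k^\pm=\{N<\infty,\ Z_j\le2H_{j-1}\pm2\sqrt{H_{j-1}}\ \text{ for all }k<j\le N\}.$$
Let $\mathcal F_k$ denote the information in the couplings up to site $T_k$.

**Lemma 2.** For large $k$, on $\{H_k\le y\}$,
$$Q(\mathcal S^\pm_k\mid\mathcal F_k)=\big(1+O(k^{-1/2})\big)\sqrt{s(2H_k)/s(2y)}. \tag{8}$$
Moreover $Q(Z>z)\le C/z$ and $Q(T_1>n)\le Cn^{-1/3}$.

*Proof.* Put $g=s'/s=\vartheta/(e^{\vartheta z}-1)$. Then $g\le1/z$, $\vartheta g\le2/z^2$ and $|g'|=g^2e^{\vartheta z}\le1/z^2$.

Let $D=-\min_{n\le T_1}V_n$. Stop $s(V_n)$ at the exit from $[-z,1]$. The undershoot has exponential rate $a+\kappa>\vartheta$, so
$$E_Q[s(\eta);D\le z]=Q(D>z)\big[1/g(z)+O(e^{\vartheta z})\big],$$
with a nonnegative error term. Hence $Q(D>z)\le C/z$. The exit-time bound with $z=n^{1/3}$ now gives the estimate on $T_1$.

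The left side above equals $E_Q\eta+O(\vartheta)+O(z^{-1/2})$. Thus
$$Q(D>z)=g(z)E_Q\eta+O(z^{-3/2}). \tag{9}$$
We have $Z\ge D$ whenever $D>0$. On $\{D\le z\}$, except with probability $O(z^{-2})$, we have $T_1\le z^3$ and $h_n\ge e^{-\sqrt z/2}$ for all $n\le z^3$. For large $z$ these imply $Z\le z+\sqrt z$. So (9) also holds for $Z$.

Let $F(x)=\sqrt{s(2x)}$. Since $F'/F=g(2x)$ and $F(x)/\sqrt x$ is nonincreasing,
$$F(x+\eta)/F(x)=1+\eta g(2x)+O(\eta^2/x^2).$$
The linear term cancels the probability (9) of failing one step:
$$E_Q\big[F(x+\eta);Z\le2x\pm2\sqrt x\big]=F(x)\big(1+O(x^{-3/2})\big).$$
Iterating, and using $H_j\ge j$, we get
$$E_Q[F(H_N);\mathcal S_k^\pm\mid\mathcal F_k]=F(H_k)\big(1+O(k^{-1/2})\big).$$
Finally $1\le F(H_N)/F(y)\le1+(H_N-y)/y$, and $H_N-y$ has exponential tails. The resulting error $O(1/y)$ is absorbed in (8), since $F(H_k)/F(y)\ge\sqrt{k/y}$. ∎

### B. One side of a vacancy

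On $\{N<\infty\}$, let $\tau$ be the first $n\ge T_N$ with $V_n\notin[0,\Gamma]$. Define
$$\alpha=J\Big(\sum_{n>T_N}m_n\Big)^{-1/2},\qquad \bar\alpha=J\Big(\sum_{T_N<n\le\tau+1}m_n\Big)^{-1/2}\ge\alpha .$$
Let $\tilde Q$ be the measure under which the half chain has law $Q$ and the adjacent bond has, independently, the measure $\mu^{-b/2}v^{-\kappa}P(dJ)$. By (2),
$$\tilde Q(v\le z)\le Cz^{2p},\qquad\tilde Q(v\le z)\to\beta z^{2p},\qquad p=\frac{b-\kappa}2,\quad\beta=\frac{bA_J}{b-\kappa}. \tag{10}$$

**Lemma 3.** Fix $q>0$. If $\mathcal E\subset\{N<\infty\}$ is determined by $J$ and the couplings up to $T_N$, then
$$P(\mathcal E,\alpha\le\mu q)\le Cq^\kappa\mu^{(b+\kappa)/2}\,\tilde Q(\mathcal E). \tag{11}$$
If $|\ln v|\le\sqrt\Gamma$ and $H_N\le y+\sqrt y$ on $\mathcal E$, then (11) is an equality with $c_K+o(1)$ in place of $C$. This equality also holds for $\bar\alpha$.

*Proof.* Given the past, $\alpha\le\mu q$ has probability $G(z)$ with $z=Je^{-H_N}/(\mu q)$. Apply Lemma 1. The factor $e^{\kappa H_N}$ contained in $z^{-\kappa}$ converts $P$ into $Q$. Under the additional conditions, $\ln z\sim\Gamma^{2/3}$, which gives the equality.

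For $\bar\alpha$, restart the walk at $T_N$. Suppose its full sum $\sum e^{2V_n}$ is at least $(1+\epsilon)z^2$, while the stopped sum is below $z^2$. Then the restarted walk falls below $-H_N$ before exceeding $\ln z$. Call this event $\mathcal E'$. The remainder of the sum must be at least $\epsilon z^2$.

By Lemma 1 and the same change of measure, this has probability at most $C(\sqrt\epsilon z)^{-\kappa}Q(\mathcal E')$. Since $V$ is a $Q$-submartingale, $Q(\mathcal E')\le(\ln z+C)/H_N\to0$. Now let $\epsilon\to0$. ∎

Combining (8) and (11), and using $s(2y)\sim s(\Gamma)$, we obtain for large $j$ and any $\mathcal E$ determined by $J$ and $\mathcal F_j$:
$$P(\mathcal E,\ N\ge j,\ \mathcal S^\pm_j,\ \alpha\le\mu q)\le Cq^\kappa w\,E_{\tilde Q}\big[\sqrt{H_j};\mathcal E\big]. \tag{12}$$

The boundary susceptibility of the first $T_k$ sites is
$$\chi_k=\frac2\pi\int_0^\infty f^{(T_k)}d\omega\ge\frac1{h_1}.$$
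Put $U=J^2\chi_k/2$ and $\mathcal A_k^\pm=\mathcal S_k^\pm\cap\{N>k,\ h_1\le k\}$. Define
$$Y_k=E_Q\big[\sqrt{s(2H_k)}\,(2/\chi_k)^p;\ h_1\le k\big]. \tag{13}$$
In the critical limit $Y_k$ converges to its value at the limiting law, because the integrand is almost surely continuous and uniformly integrable. We use that limiting value, and do the same for the other constants.

**Lemma 4.** Fix a large $k$, and let $\mu\to0$.

(a) For $u,q>0$, and equally with $\bar\alpha$ in place of $\alpha$,
$$w^{-1}P(\mathcal A^\pm_k,\ U\le\mu u,\ \alpha\le\mu q)=\big(1+O(k^{-1/2})\big)c_K\beta Y_k\,u^pq^\kappa+o(1).$$

(b) Outside an event of probability $(C/k+o(1))w$, the condition $d(f^-)\le\mu$ implies $\mathcal A_k^+$ together with
$$T_N<L,\quad v^2\le1+2k,\quad R_{T_k}\le\mu^{-1/4},\quad\alpha\le2\mu,\quad J^2f^-\ge\frac{(1-o(1))\alpha^2}{\omega^2+\mu^4}. \tag{14}$$
In particular $P(d(f^-)\le\mu)=O(w)$.

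(c) Outside an event of probability $o(w)$, the conditions $\mathcal A_k^-$, $U\le\mu$ and $\bar\alpha\le\mu$ imply
$$J^2f^+\le f_{\rm reg}+\frac{\bar\alpha^2}{\omega^2},\qquad\frac1\pi\int_0^\infty f_{\rm reg}\,d\omega\le(1+\epsilon_k+o(1))U, \tag{15}$$
where $f_{\rm reg}\geq0$ and $\epsilon_k\to0$ as $k\to\infty$.

*Proof.* (a) The condition on $U$ reads $v\le\sqrt{2u/\chi_k}$, and this bound is at most $\sqrt{2uk}$. On that set, the events $H_k>y$, $H_N>y+\sqrt y$ and $v<e^{-\sqrt\Gamma}$ have $\tilde Q$-measure $o(\Gamma^{-1/2})$. By (11) they contribute $o(w)$. On their complement apply Lemma 3, then (8), then (10).

For (b) and (c) we may assume that the range of $V_1,\dots,V_{L-1}$ exceeds $2\Gamma$. The contrary has probability at most $Ce^{-c\Gamma^2}=o(w)$. Then $M_LR_L\ge\mu^{-4}$.

(b) Equation (7) at $n=1$ and $n=L$ gives
$$v^2\le1+2h_1,\qquad M_L\ge v^2/(2\mu).$$
By Lemma 1 and (10), the second inequality together with $v<e^{-\sqrt\Gamma}$ has probability $o(w)$. Discard this event.

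The terms $m_n$ with $n\le\min(T_N,L)$ sum to at most $Le^{2y+2}$, which is now $o(M_L)$. Hence $T_N<L$ and $\alpha^2\le(1+o(1))J^2/M_L$, so $\alpha\le2\mu$. The last inequality in (14) follows from (6) at $n=L$. By (11), the case $N\le k$ has probability $o(w)$.

Call an index $j$ *bad* if $T_j>e^{\sqrt j}$, or $v<e^{-\sqrt j/4}$, or $h_1>j$. Suppose that $j\in(k,N]$ is not bad and that $Z_j>2H+2\sqrt H$, where $H=H_{j-1}\in[j-1,y]$. Then
$$M_{T_j}\le e^{\sqrt j+2H+2},\qquad R_{T_j}\ge e^{2H+4\sqrt H}.$$
Equation (7) at $n=T_j$ becomes
$$1\le e^{3\sqrt j/2+2-2\Gamma^{2/3}}+2e^{\sqrt j+1-2\sqrt{j-1}} .$$
Since $k<j\le y+1$, this is impossible for large $k$ and small $\mu$.

Thus either $[k,N]$ has no bad index and $\mathcal A_k^+$ holds, or $\mathcal S_j^+$ holds for the last bad index $j\in[k,N]$. Lemma 2 gives $Q(T_j>e^{\sqrt j})\le Cj^{4/3}e^{-\sqrt j/3}$. Together with (10), the moments of $h$ and Hölder's inequality, this yields
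$$E_{\tilde Q}\big[\sqrt{H_j};\ j\text{ bad},\ v^2\le1+2h_1\big]\le Cj^{-2}.$$
Summing (12) over $j\ge k$ bounds the probability of the second alternative by $Cw/k$.

Finally $Q(R_{T_k}>\mu^{-1/4})\to0$ by Lemma 2, so (12) removes this event at cost $o(w)$. The bound $O(w)$ also follows from (12).

(c) Here $v^2\le2k$. As in (b), we may assume $R_{T_k}\le\mu^{-1/4}$.

We may also assume $h_n\ge\mu^{1/4}$ for the $L$ sites after $T_N$. Indeed, the contrary, together with $v^2\le2k$ and $N<\infty$, has probability at most $C_k\mu^{b/2}e^{-\kappa y}L\mu^{a/4}=o(w)$.

On $\mathcal A_k^-$ we have $\rho_j\le e^{2y}$ for $k<j\le N$. Since $e^{-2V_n}\le r_n$, it follows that $|V_n|\le\Gamma$ for all $n<\tau$. Therefore $\tau<L$, and
$$\rho:=\sum_{T_N<n\le\tau}r_n\le L\mu^{-1/2}.$$

The resistance at node 1 is an increasing, 1-Lipschitz function of the resistance of any tail of the ladder. Add the pieces $(T_{j-1},T_j]$ one at a time, keeping only the first shunt of each. The last tail, starting at node $T_N+1$, has two upper bounds:

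- $e^{-2y}/\omega^2$, from its first shunt alone;
- $\rho+\bar\alpha^2/(J^2\omega^2)$, from a unit current that leaves through the shunts $n\le\tau+1$ in proportion to $m_n$.

Hence
$$f^+\le f^{(T_k)}+\sum_{j=k+1}^N\frac1{\omega^2e^{2H_{j-1}}+1/\rho_j}+\min\Big(\rho,\frac{e^{-2y}}{\omega^2}\Big)+\frac{\bar\alpha^2}{J^2\omega^2}. \tag{16}$$
The $j$th term integrates to $\frac\pi2e^{Z_j-2H_{j-1}}\le\frac\pi2e^{-2\sqrt{j-1}}$. The minimum integrates to $2\sqrt\rho\,e^{-y}=o(1)$. Since $J^2\le2kU$, (15) follows with $\epsilon_k=k\sum_{j\ge k}e^{-2\sqrt j}$. ∎

### C. A single vacancy

Factoring the numerator as a quadratic in $\omega^2$ gives
$$\frac1\pi\int_0^\infty\ln\Big[\Big(1+\frac{\alpha_L^2}{\omega^2}\Big)\Big(1+\frac{\alpha_R^2}{\omega^2}\Big)+\frac{h^2}{\omega^2}\Big]d\omega=\sqrt{h^2+(\alpha_L+\alpha_R)^2}. \tag{17}$$

Suppose (15) holds on both sides. Take the factors $1+f_{\rm reg}$ out of the bracket in (5), which can only increase it. This gives
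$$\Delta^+\le(1+\epsilon_k+o(1))(U_L+U_R)+\sqrt{h^2+(\bar\alpha_L+\bar\alpha_R)^2}. \tag{18}$$

Suppose instead that (14) holds on both sides and $h\le\mu$. Split (5) at $\omega=\sqrt\mu$.

Above this point use $f^-\ge f^{(T_k)}$ and $J^2f^{(T_k)}\le(1+2k)\mu^{3/4}$. The contribution is at least $(1-o(1))(U_L+U_R)-o(\mu)$.

Below it use the last inequality in (14), with $\omega^2+\mu^4\le(\omega+\mu^2)^2$. The parts of (17) outside $[\mu^2,\sqrt\mu]$ are $o(\mu)$. Thus
$$\Delta^-\ge(1-o(1))\Big[U_L+U_R+\sqrt{h^2+(\alpha_L+\alpha_R)^2}\Big]-o(\mu). \tag{19}$$

The field $h$ and the two sides are independent. By Lemma 4(a), we need the volume $\mathcal V$ of the region
$$u_1+u_2+\sqrt{e^2+(q_1+q_2)^2}\le1$$
for the measure $d(e^a)\,d(u_1^p)\,d(u_2^p)\,d(q_1^\kappa)\,d(q_2^\kappa)$ on nonnegative variables. At $\kappa=0$, $d(q^\kappa)$ is the unit mass at zero. Successive beta integrals give
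$$\mathcal V=\frac{(p!)^2\,(a+2\kappa)!\,(a/2)!\,(\kappa!)^3}{(a+b+\kappa)!\,(a/2+\kappa)!\,(2\kappa)!}.$$

Define
$$\pi_-=\liminf\frac{P(\Delta^+<\mu)}{\mu^aw^2}\ \le\ \pi_+=\limsup\frac{P(\Delta^-\le\mu)}{\mu^aw^2}.$$
Lemma 4(b) shows that $\pi_+<\infty$. Approximate the region from inside and outside by finite unions of boxes. Lemma 4, (18) and (19) give, as $k\to\infty$,
$$A_h(c_K\beta Y_k)^2(\mathcal V-o(1))\le\pi_-\le\pi_+\le A_h(c_K\beta Y_k)^2(\mathcal V+o(1))+O(1/k).$$
Since $Y_k>0$ for large $k$, we have $\pi_->0$. The same inequalities force $Y_k$ to converge to some $Y\in(0,\infty)$, and force $\pi_-=\pi_+=K$, where
$$\boxed{K=A_h\Big(\frac{c_K\,b\,A_J\,Y}{b-\kappa}\Big)^2\,\mathcal V .} \tag{20}$$
For fixed $\delta\neq0$, dominated convergence gives $Y=\vartheta^{-1/2}E_Q(2/\chi)^p$, where $\chi=\lim\chi_k$.

### D. Interaction between vacancies

Call a site *weak* if $h_j\le\mu$. Every vacancy is weak. Fix an integer $n_0>2+2b/a$.

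Let $\mathcal B_i$ be the event that, within distance $(n_0+1)L$ of $i$, at least one of the following occurs:

- there are $n_0$ weak sites;
- there are weak sites $j<j'$ with $d(f^-)\le\mu$ on the left of $j$ and on the right of $j'$.

The four conditions in the second case are independent. Lemma 4(b) therefore gives
$$P(\mathcal B_i)\le CL^2\mu^{2a}w^2=o(\mu^aw^2).$$
The event depends only on couplings within distance $L'=(n_0+2)L$ of $i$.

Consider any ground state, and a site $i$ far from the ends for which $\mathcal B_i$ fails. Take a vacancy $j$ with $|j-i|\le L$. Form the maximal cluster of vacancies containing $j$ whose successive spacings are at most $L$. It has fewer than $n_0$ members.

Its leftmost member has at least $L$ magnetic sites on its left, so $d(f^-)\le\mu$ on that side. The same holds on the right of its rightmost member. Since $\mathcal B_i$ fails, these two members coincide. Hence $j$ is isolated and $\Delta_j^-\le\mu$.

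Conversely, if $\Delta_i^+<\mu$, there must be a vacancy $j$ within distance $L$ of $i$. If $j\ne i$, the pair $i,j$ would realize $\mathcal B_i$. Therefore
$$\{\Delta_i^+<\mu\}\setminus\mathcal B_i\ \subset\ \{i\text{ is a vacancy}\}\ \subset\ \{\Delta_i^-\le\mu\}\cup\mathcal B_i. \tag{21}$$
Since $\mu^aw^2=\mu^{a+b}\Phi$, Theorem 1 follows. ∎

## IV. Spin-spin correlation function at zero temperature

### A. Bounds within a fragment

Each fragment has a unique ground state, which is symmetric under a spin flip. So $\langle S^z_0S^z_x\rangle$ vanishes if $[0,x]$ contains a vacancy.

Otherwise let $O=B|B|^{-1}$ be the orthogonal matrix of Majorana correlations of the fragment. By Wick's theorem [2,6], $\langle S_0^zS_x^z\rangle$ is the modulus of the minor of $O$ with rows $0,\dots,x-1$ and columns $1,\dots,x$.

**Lemma 5.** For any fragment containing $[0,x]$,
$$\langle S^z_0S^z_x\rangle\le\sqrt{(1+h_0^2)\,\mathcal R}\ \prod_{k=0}^{x-1}\frac{J_k}{h_k},\qquad\mathcal R=\sum_{k\ge x}\Big(\frac{J_x\cdots J_{k-1}}{h_x\cdots h_k}\Big)^2. \tag{22}$$
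For any fragment containing $[1,n]$,
$$\langle S_1^zS_n^z\rangle\ge\Big(\frac{r_n}{\pi\sum_{j\le k\le n}m_jr_k}\Big)^{1/2}. \tag{23}$$

*Proof.* Choose $\psi>0$ with $h_k\psi_k=J_k\psi_{k+1}$ along the fragment. Then $B^TB\psi\ge0$ componentwise. The resolvent $(\omega^2+B^TB)^{-1}$ has nonnegative entries, and
$$|B|=\frac2\pi\int_0^\infty B^TB\,(\omega^2+B^TB)^{-1}d\omega .$$
Hence $|B|$ has nonpositive off-diagonal entries, and $|B|\psi\ge0$.

Both properties pass to the Schur complement $\Theta$ of $|B|$ on the sites $[0,x]$. Thus $\varphi=\Theta\psi$, extended by zero, satisfies
$$0\le\varphi_0\le|B|_{00}\psi_0\le\sqrt{1+h_0^2}\,\psi_0 .$$
Also $|B|^{-1}\varphi=\psi$ on $[0,x]$. This has two consequences. First,
$$\psi_x\le\big\||B|^{-1}e_x\big\|\,\|\varphi\|\le\sqrt{\mathcal R}\,\|\varphi\| .$$
Second, $\varphi$ is a null vector of the block of $O$ with rows $[0,x-1]$ and columns $[0,x]$.

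The signed maximal minors of this block form a vector proportional to $\varphi$. Its norm is at most 1 by the Cauchy–Binet formula. So the correlation is at most $\varphi_0/\|\varphi\|$, which proves (22).

For (23), Griffiths' second inequality allows us to remove the bonds outside $[1,n]$. Using the conserved parity, the end-to-end correlation of the remaining chain is
$$|O_{n1}|=\frac2\pi\int_0^\infty\frac{\prod_{k\le n}h_k\prod_{k<n}J_k}{\det(\omega^2+B^TB)}\,d\omega .$$
The denominator is at most $\exp[\omega^2\,\mathrm{Tr}(B^TB)^{-1}]\prod h_k^2$. Finally $(B^{-1})_{jk}^2=m_jr_k$ for $j\le k$. ∎

### B. Upper bound on $C(x)$

In case (i) of Theorem 2 set $t_*=I=0$. In both cases let $P^\circ=P_{t_*}$, and let $W^\circ$ be the leading term in (3) for that law. In case (ii), $P^\circ$ is critical and the sum of its exponents is still $a+b$. Hence $W^\circ=K_*\mu^{a+b}/\Gamma$.

Divide the chain into blocks of length $\ell=\lceil\mu^{a/2}/W^\circ\rceil$. Then
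$$\ell W^\circ\to0,\qquad L'=o(\ell),\qquad L'\mu^a=o(\ell W^\circ).$$
Call a site *interior* if it is farther than $L'$ from the ends of its block.

An interior site with $\Delta_i^+<\mu$ forces a vacancy in its block. Under $P^\circ$, two such events are independent at distances above $2L+1$. At shorter distances their joint probability is $O(\mu^aW^\circ)$, by the argument of Sec. III D. By Bonferroni's inequality, a block contains such a site with probability at least $(1-o(1))\ell W^\circ$. Different blocks are independent.

In case (i), bound the correlation by 1. In case (ii), bound it by the right side of (22) raised to the power $t_*\le1$. The product in (22) then converts $P$ into $e^{-Ix}P^\circ$ on the sites $0,\dots,x-1$. Furthermore,
$$E\mathcal R^{t_*/2}\le Eh^{-t_*}\sum_{n\geq0}e^{-In}<\infty .$$
Using the blocks contained in $[1,x-1]$, we obtain
$$C(x)\le C_\mu\,e^{-Ix}\big[1-(1-o(1))\ell W^\circ\big]^{x/\ell}, \tag{24}$$
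with $C_\mu$ independent of $x$. Thus $\xi^{-1}\ge I+(1-o(1))W^\circ$.

### C. Lower bound on $C(x)$

Let $\mathcal G$ be the event that a block has no interior site with $\Delta_i^-\le\mu$ or $\mathcal B_i$, and that its other sites are not weak. By (21), the block then has no vacancy, whatever the couplings outside it.

Fix $\epsilon>0$, and reweight $P^\circ$ by $e^{-tX}$ with $|t|\le\epsilon\sqrt{W^\circ}$. Each excluded event involves $O(L)$ sites. Hölder's inequality with exponent $\Gamma^2$ bounds its new probability by
$$e^{CL\Gamma^2t^2}\,P^\circ(\cdot)^{1-\Gamma^{-2}}.$$
Consequently $P^\circ_t(\mathcal G^c)\le(1+o(1))\ell W^\circ$.

Let $P'$ be the law of independent blocks, each distributed as $P_t^\circ$ conditioned on $\mathcal G$. The centered block sum of the $X_k$ has fourth moment $O(\ell^2)$. So conditioning changes its mean by at most
$$C\sqrt\ell\,(\ell W^\circ)^{3/4}=o(\ell\sqrt{W^\circ}).$$
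Reweighting changes this mean by $-(1+o(1))\,\ell t\,\mathrm{Var}^\circ X$. We can therefore choose $t$ so that the $P'$-drift of $V$ is nonpositive in case (i). By continuity in $t$, we can make it exactly zero in case (ii).

The relative entropy of $P'$ with respect to $P$, per block, is the sum of three terms:

- at most $(1+o(1))\ell W^\circ$ from the conditioning;
- $O(\ell\epsilon^2W^\circ)+o(\ell W^\circ)$ from the reweighting by $t$;
- exactly $\ell I$ from passing to $P^\circ$, since the drift vanishes whenever $t_*\ne0$.

Under $P'$, $V_n/n$ converges almost surely to a nonpositive number, and $n^{-1}\ln J_n\to0$. Therefore the right side of (23) is $e^{-o(n)}$. The law of large numbers for $\ln(dP'/dP)$ now gives
$$\xi^{-1}\le I+\big(1+O(\epsilon^2)+o(1)\big)W^\circ .$$
Letting $\epsilon\to0$ completes the proof of Theorem 2. ∎

### D. Quantum critical region

Near criticality $I\simeq\frac12\delta^2\,\mathrm{Var}X$, which is Fisher's $\delta^2$ law [1]. The $\mu$-dependent term of (4) equals $I$ on the line
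$$\delta\simeq\Big(\frac{2K_c}{\mathrm{Var}X}\Big)^{1/2}\frac{\mu^{(a+b)/2}}{\sqrt{\ln(1/\mu)}} .$$
This is the boundary of the quantum critical region on the disordered side.

At fixed $\delta>0$, the shift in (4) is smaller than $W$ by a factor of order $1/\Gamma$. The mean correlation is carried by rare, locally critical stretches, and vacancies are scarcer in those stretches. This is why the factorization $C(x)=(1-W)^xC_{\mu=0}(x)$ of Ref. [5] fails.

## V. Average filling and one-fermion density of states

The average filling is $\bar\nu=1+W$, and the density of states in the sense of Ref. [5] is $d\bar\nu/d\mu$. We average it over windows $[\mu,(1+\epsilon)\mu]$, and let $\mu\to0$ before $\epsilon\to0$. For a fixed law, Theorem 1 gives
$$\frac{d\bar\nu}{d\mu}\simeq(a+b+\kappa)\,K\mu^{a+b-1}\Phi .$$

For rectangular bonds and rectangular or exponential fields, $a=b=1$. The results then compare as follows, up to constant factors.

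| | $\delta>0$ | $\delta=0$ | $\delta<0$ |
|---|---|---|---|
| $W$, Ref. [5] | $\mu$ | $\mu/\Gamma^2$ | $\mu^{1-4\delta}$ |
| $W$, exact | $\mu^2$ | $\mu^2/\Gamma$ | $\mu^{2-2\delta}$ |
| $\mu$-dependent part of $\xi^{-1}$, Ref. [5] | $\mu$ | $\mu/\Gamma^2$ | $\mu^{1-4\delta}$ |
| $\mu$-dependent part of $\xi^{-1}$, exact | $\mu^2/\Gamma$ | $\mu^2/\Gamma$ | $\mu^{2-2\delta}$ |
| $d\bar\nu/d\mu$, Ref. [5] | constant | $1/\Gamma^2$ | $\mu^{-4\delta}$ |
| $d\bar\nu/d\mu$, exact | $\mu$ | $\mu/\Gamma$ | $\mu^{1-2\delta}$ |

In the disordered phase, (20) reduces for these distributions to
$$W\simeq\frac\pi4A_hA_J^2\,\big(E\chi^{-1/2}\big)^2\mu^2 .$$
So this phase has a linear pseudogap at half filling.

The role of the original bonds has a simple check, outside assumption (2). Suppose $J\ge J_{\min}>0$ and $h\le h_{\max}$. By (7) with $n=1$, a vacancy next to a magnetic site requires $J_{\min}^2\le\mu^2+2\mu h_{\max}$. A chain made only of vacancies requires $J_{\min}\le2\mu$. Hence $W=0$ for all small $\mu$, even when the field distribution extends to zero.

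## VI. Conclusion

We have determined the leading small-$\mu$ behavior of the vacancy density, the correlation length and the averaged density of states of the fermionic chain. The distributions of fields and bonds contribute the power $\mu^{a+b}$. The crossover between the phases is given by the universal factor $2\delta/(1-\mu^{2\delta})$, of which each side of a vacancy supplies a square root.

All results concern zero temperature. The nonmonotonic temperature dependence proposed in Ref. [5] is not decided here. The correlation length in the disordered phase with $t_*>1$, which can occur only for $a>1$, also remains open.
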